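# Extended and critical states on the mobility lines and inside the mobility rings of a non-Hermitian quasiperiodic flat band lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the states with zero Lyapunov exponent in a flat band lattice with the potential $V_0e^{i\theta}\cos(2\pi\beta n+\phi+i\epsilon)$, for arbitrary strength and every irrational $\beta$. Their nature is governed by two numbers: a depth $h(E)$ inside the delocalized region, and the exponential rate $b$ at which rationals approximate $2\beta$. For $b=0$, which includes the golden mean, we prove that every state inside a mobility ring or on a mobility line is completely delocalized up to logarithmic factors, at every phase. For $b>0$, critical regions occur, although non-Hermiticity was expected to remove them. States with $0<h<b$ are critical, and at nonresonant energies their fractal dimension along a sequence of sizes is exactly $(1+h/b)/2$. On the mobility lines, $h=b$ is a sharp edge between these states and explicit Bloch waves. We also obtain the spectrum and the Lyapunov exponent in the whole complex plane. The lines can end strictly inside the ellipse previously thought to bound them, and there the critical index is generically $1$ and never $1/2$.

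## I. Introduction

A mobility edge $E_c$ separates Anderson localized states [1] from delocalized ones. As it is approached, the localization length grows as

$$\xi(E)\propto|E-E_c|^{-\nu}.\tag{1}$$

The Aubry-André model [2] has a localization transition in one dimension, and its generalization by Ganeshan, Pixley and Das Sarma [3] has exact mobility edges. Such edges are now usually found by computing the Lyapunov exponent $\gamma(E)$ with Avila's theory [4]. In non-Hermitian lattices they can form rings in the complex plane [5].

Pang *et al.* [6] applied this method to a three-band lattice with a flat band. They found mobility rings outside a certain ellipse and mobility lines inside it, with $\nu=1$ or $1/2$ depending on the position on the line. They also concluded that non-Hermiticity removes all critical states and critical regions. That conclusion rests on a heuristic argument about poles of the effective potential and on numerics at the golden mean. It cannot be read off from $\gamma$, which vanishes for both extended and critical states.

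Later work found mobility arcs [7], rings in Lieb lattices [8] and edges with competing channels [9]. Jiang *et al.* [10] showed for mosaic chains that points of a mobility contour need not belong to the spectrum. Critical states have been reported in other non-Hermitian chains [11]. The closest rigorous results on delocalized states concern potentials with one-sided Fourier series [12,13]. For these, Wang, You and Zhou [14] constructed Bloch waves at small coupling and Diophantine frequency.

This leaves three questions for the flat band lattice. Are its states with $\gamma=0$ really extended? Can critical regions occur? Where do the mobility lines end?

We answer them without any assumption on the strength of the potential. The two main results are the delocalization bound (14) and the fractal dimension (17). Together they show that the absence of critical regions is true for $b=0$ and false for every $b>0$. This differs from the Hermitian Aubry-André model. There the arithmetic of the frequency shifts the onset of localization [17], but the metallic side is absolutely continuous for every irrational frequency [18].

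Section II introduces the model. Section III gives the Lyapunov exponent and the spectrum. Section IV treats the states on the lines and inside the rings, and Sec. V is a summary. The proofs are in the Appendix.

## II. The flat band model and its reduced equation

Let $\psi_1,\psi_2,\psi_3$ be the amplitudes on sublattices A, B, C, and let $t,m>0$. With the potential on A ("type III"), the equation $H\Psi=E\Psi$ reads [6]

$$\begin{aligned}
-\tfrac{it}{\sqrt2}[\psi_2(n+1)-\psi_2(n-1)]&=[E-m-V(n)]\psi_1(n)=(E+m)\psi_3(n),\\
-\tfrac{it}{\sqrt2}[(\psi_1+\psi_3)(n+1)-(\psi_1+\psi_3)(n-1)]&=E\psi_2(n),
\end{aligned}\tag{2}$$

where

$$V(n)=g\cos(2\pi\beta n+\phi+i\epsilon),\qquad g=V_0e^{i\theta},\quad V_0>0 .\tag{3}$$

We take $\epsilon>0$; negative $\epsilon$ follows by reflection. For $V=0$ the spectrum is $\{0\}\cup\pm[m,\sqrt{m^2+4t^2}]$.

The lattice splits into two chains that differ only by a shift of $\phi$. We consider the one whose A sites lie in even cells. Put $\omega=4\pi\beta$, $x_j=\phi+i\epsilon+j\omega$, and

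$$\begin{gathered}
z=\frac{2E}{g},\qquad w=1-\frac{E(E+m)}{t^2},\qquad \kappa=\frac{4E(E+m)^2}{gt^2},\\
X(x)=2\cos x-2z,\qquad Y(p)=2\cos p-2w .
\end{gathered}\tag{4}$$

For $E\neq0,-m$, define $u_j=-g\psi_1(2j)/[2(E+m)]$. The first line of Eq. (2) gives $\psi_1(2j)+\psi_3(2j)=X(x_j)u_j\equiv\tilde u_j$. Eliminating $\psi_2$ gives

$$(Ku)_j\equiv\tilde u_{j+1}+\tilde u_{j-1}-2w\tilde u_j+\kappa u_j=0 .\tag{5}$$

Thus $K=YX+\kappa$, with $X$ diagonal in position and $Y$ diagonal in momentum. The same elimination shows that $H-E$ is invertible exactly when $K$ is.

The energies $0$ and $-m$ always belong to the spectrum, through the solutions $\psi_2=\text{const}$ and $\psi_3=\text{const}$. We exclude them from statements about $u$.

The arithmetic of the frequency enters through

$$b=\limsup_{n\to\infty}\frac{-\ln|1-e^{in\omega}|}{n}\in[0,\infty].\tag{6}$$

Almost every $\beta$, including the golden mean, has $b=0$. A dense $G_\delta$ set of $\beta$ has $b=\infty$.

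To classify states we use the smallest width that a peak can have at energy $E$:

$$W_N(E)=\inf\frac{\sum_{|j|\le N}|u_j|^2}{|u_0|^2}.\tag{7}$$

The infimum runs over all phases $\phi$ and all solutions of Eq. (5) with $u_0\ne0$. If a localized state exists, $W_N$ is bounded. We call $E$ *extended* if $W_N=N^{1+o(1)}$. We call it *critical* if $\ln W_N/\ln N$ has a limit point in $(0,1)$.

## III. Lyapunov exponent and spectrum for the potential of type III

The transfer matrix of $\tilde u$ and its dual in momentum space are

$$T(x)=\begin{pmatrix}2w-\kappa/X(x)&-1\\1&0\end{pmatrix},\qquad
\hat T(p)=\begin{pmatrix}2z-\kappa/Y(p)&-1\\1&0\end{pmatrix}.\tag{8}$$

We write $T^{(n)}(x)=T(x+(n-1)\omega)\cdots T(x)$, and similarly for other matrices. One step covers two cells, so the exponent of $T$ is $2\gamma$.

Let $G(z)=\ln|z+\sqrt{z^2-1}|$, with the branch for which $G\ge0$. The ellipse of Ref. [6] is $G(z)=\epsilon$, and its mobility rings are $G(z)=\epsilon+G(w)$. The condition $G(w)=0$ defines two real bands,

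$$I=[-m-E_+,-m]\cup[0,E_+],\qquad E_+=\tfrac12\big(\sqrt{m^2+8t^2}-m\big).$$

These are the bands of the lattice with all A sites deleted.

Replace $\omega/2\pi$ by a continued fraction approximant with denominator $q$. The trace of $T^{(q)}$ then obeys a Chambers formula [19],

$$D(x)=w_q+\frac{\kappa_q}{z_q-2\cos qx},\tag{9}$$

where $z_q=2\cos(q\arccos z)$, $w_q=2\cos(q\arccos w)$, and $\kappa_q$ is independent of $x$. With $\Delta_q=\kappa_q+z_qw_q$, the limit

$$\Lambda(E)=\lim_{q\to\infty}\max\{q^{-1}\ln|\Delta_q|,\;G(z),\;G(w)\}\tag{10}$$

exists, is continuous in $E$, and does not depend on $\epsilon$.

**Result 1** (Appendix B). *For every complex $E$,*

$$2\gamma(E)=\max\{\Lambda,\epsilon+G(w)\}-\max\{\epsilon,G(z)\}.\tag{11}$$

*Except possibly at the points, at most two, where the ellipse meets $I$, the spectrum is the disjoint union of*

$$\begin{aligned}
\Sigma_{\rm line}&=\{G(w)=0,\ \Lambda<\epsilon\},\\
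\Sigma_{\rm ring}&=\{\Lambda=G(z)>\epsilon+G(w)\},\\
\Sigma_{\rm loc}&=\{\Lambda=\epsilon+G(w)\}.
\end{aligned}\tag{12}$$

*Every $E\in\Sigma_{\rm loc}$ with $2\gamma>b$ has an exponentially decaying eigenstate for a dense set of phases.*

On these three sets Eq. (11) reduces to the formula of Ref. [6]. Result 1 adapts arguments known for Aubry-André chains [13–16], and we need it as the frame for Sec. IV.

The exponent $\gamma$ vanishes on $\Sigma_{\rm line}$ and $\Sigma_{\rm ring}$. The points of $\Sigma_{\rm loc}$ with $\gamma=0$ are the actual mobility edges. They lie on a ring, or on $I$ at $\Lambda=\epsilon$.

The exponent of $\hat T$ at real momentum is $\hat\Lambda=\Lambda-G(w)$. We define the depth $h=|\hat\Lambda-\epsilon|$, so that

$$h(E)=\begin{cases}\epsilon-\Lambda(E),&E\in\Sigma_{\rm line},\\ G(z)-G(w)-\epsilon,&E\in\Sigma_{\rm ring}.\end{cases}\tag{13}$$

The following example will be used twice. Let $\theta$ be arbitrary, $V_0<\min(m/2,E_+)$, and $V_0<E_1<\min(E_+,m-V_0)$. At $\epsilon=0$ the potential has norm $V_0$, which is less than the distance from $E_1$ to the free spectrum. So $E_1$ is outside the spectrum at $\epsilon=0$. Since $|z|>2$, the matrix $T$ is bounded on the real axis, and its exponent $\Lambda-G(z)$ is positive. Hence $E_1$ is a point of $I$ with $\Lambda>G(z)$.

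## IV. States on the mobility lines and inside the mobility rings

### A. Extended states

**Result 2** (Appendix D). *Let $\mathcal K$ be a compact set of complex energies on which $\hat\Lambda-\epsilon>4b$ or $\epsilon-\hat\Lambda>2b$. There is a constant $C$ such that, for all $E\in\mathcal K$, all $\phi$, all $N\ge2$ and every $u$ satisfying Eq. (5) for $|j|<N$,*

$$|u_0|^2\le C\,\frac{(\ln N)^{12}}{N}\sum_{|j|\le N}|u_j|^2 .\tag{14}$$

No boundary condition enters, so the bound applies to finite open chains. A normalized eigenvector with eigenvalue in $\mathcal K$ has weight $O((\ln d)^{12}/d)$ on any cell at distance $d$ from the ends.

At each energy of $\Sigma_{\rm line}\cup\Sigma_{\rm ring}$, some phase has a solution with $|u_0|=\sup_j|u_j|=1$ (Appendix A). Hence $W_N\le2N+1$, and the power of $N$ in Eq. (14) is optimal.

For $b=0$ it follows that every energy in $\Sigma_{\rm line}\cup\Sigma_{\rm ring}$ is extended. By Result 1, every energy in $\Sigma_{\rm loc}$ with $\gamma>0$ is localized. Within the sets (12), critical states can then occur only at the mobility edges themselves. This proves the absence of critical regions proposed in Ref. [6] for almost every $\beta$.

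### B. Bloch waves on the mobility lines

On the lines the states can be written down. Let $E\in\Sigma_{\rm line}$ and $w=\cos k$, with $2k\notin\omega\mathbb Z+2\pi\mathbb Z$. Then Eq. (5) has the formal solution

$$u_j=e^{ikj}\sum_{n\ge1}F_ne^{inx_j},\qquad
F_{n+1}=\Big[2z-\frac{\kappa}{Y(k+n\omega)}\Big]F_n-F_{n-1},\tag{15}$$

with $F_0=0$ and $F_1=1$. Its small denominators are measured by

$$b(k)=\limsup_{n\to\infty}\frac{-1}{n}\sum_{l=1}^n\ln\Big|4\sin\frac{l\omega}2\,\sin\Big(k+\frac{l\omega}2\Big)\Big| .\tag{16}$$

**Result 3** (Appendix E). *The series (15) converges if $h>b(k)$. If $\Lambda>G(z)$, it diverges for $h<b(k)$. For almost every $k$ one has $b(k)=b(-k)=b$. Consequently, for almost every $E\in\Sigma_{\rm line}$ with $h>b$, all solutions are combinations of two analytic Bloch waves, and $W_N\asymp N$.*

These waves obey the dispersion relation $E(E+m)=t^2(1-\cos k)$ of the deleted lattice, however strong the potential is.

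### C. Critical regions

Now let $0<b\le\infty$. Choose approximants along which $\delta=\operatorname{dist}(q\omega,2\pi\mathbb Z)$ satisfies $-q^{-1}\ln\delta\to b$, and consider the sizes $N=\lfloor1/\delta\rfloor$.

Put $D_*=w_q$ on the lines and $D_*=\Delta_q/z_q$ inside the rings. We call $E$ *nonresonant* if $|D_*^2-4|\ge e^{-o(q)}$ along this sequence. On the lines $|D_*^2-4|=4\sin^2qk$, so almost every energy there is nonresonant by the Borel-Cantelli lemma.

**Result 4** (Appendix F). *Let $E\in\Sigma_{\rm line}$ with $\Lambda>G(z)$, or $E\in\Sigma_{\rm ring}$ with $G(w)>0$. Define*

$$\Gamma(E)=\min\Big\{1,\ \frac12\Big(1+\frac{h(E)}b\Big)\Big\}.\tag{17}$$

*Along the sizes above, every solution at every phase satisfies*

$$\sum_{|j|\le N}|u_j|^2\le N^{\Gamma+o(1)}\max_{|j|\le N}|u_j|^2 .\tag{18}$$

*Moreover,*

$$\begin{gathered}N^{1/3-o(1)}\le W_N\le N^{\Gamma+o(1)},\\
W_N=N^{\Gamma+o(1)}\quad\text{if $E$ is nonresonant.}\end{gathered}\tag{19}$$

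Every such energy with $h<b$ is therefore critical. It has $\gamma=0$, it has no normalizable state at any phase, and by Eq. (18) none of its states fills the lattice uniformly. At nonresonant energies, $\Gamma$ is also the participation-ratio dimension used in Ref. [6], evaluated on the bounded solution of Sec. IV A.

Under the hypotheses of Result 4, the critical regions are

$$\epsilon-b<\Lambda(E)<\epsilon\ \ \text{on }\Sigma_{\rm line},\qquad
\epsilon<G(z)-G(w)<\epsilon+b\ \ \text{on }\Sigma_{\rm ring}.\tag{20}$$

Across them $\Gamma$ rises linearly in $h$, from $1/2$ at the mobility edge to $1$ at $h=b$. On the lines, Result 3 shows that $\Lambda(E)=\epsilon-b$ is a sharp extended-critical edge. For $b=\infty$, every energy covered by Result 4 is critical.

Both regions occur for every $b>0$.

- For the first, take $E_1$ from Sec. III and $\Lambda(E_1)<\epsilon<\Lambda(E_1)+b$. By continuity, a whole interval of real energies around $E_1$ is critical.
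- For the second, take $\theta=0$ and small $V_0$. The Hermitian operator at $\epsilon=0$ has a spectral point within $V_0$ of $\sqrt{m^2+4t^2}$, where $G(z)>G(w)>0$. The argument of Appendix B at $\epsilon=0$ gives $\Lambda=G(z)$ there. This point is critical for $\epsilon$ slightly below $G(z)-G(w)$.

The effective potential is bounded at all these energies, so the pole mechanism considered in Ref. [6] plays no role. Instead, the chain is nearly $q$-periodic, and each period has a net gain or loss of size $e^{-qh}$. Its sign changes only after about $e^{qb}$ periods. For $h<b$ the imbalance accumulates and confines bounded states to the places where the sign changes.

### D. Ends of the mobility lines and the critical index

By Eq. (12), a mobility line ends where $\Lambda=\epsilon$. Since $\Lambda\ge G(z)$, this can happen before the line reaches the ellipse. For example, if $G(z(E_1))<\epsilon<\Lambda(E_1)$, then $E_1$ lies on the line of Ref. [6], but it has $\gamma>0$ and is not in the spectrum.

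Equation (12) and continuity also show that each point of $\Sigma_{\rm line}$ has a complex neighborhood containing no other type of spectrum. This includes $E=0$, where $\Lambda=0$. No localized states approach that point, so the index $\nu=1/2$ assigned to it in Ref. [6] is not realized in the infinite lattice.

Strictly inside the ellipse, $\xi=1/\gamma$ can therefore diverge along the spectrum only at a point $E_c\in I$ with $\Lambda(E_c)=\epsilon>G(z)$. Near such a point $\Lambda$ is harmonic (Appendix B), and on $\Sigma_{\rm loc}$

$$2\gamma=G(w)=\Lambda(E)-\Lambda(E_c)=O(|E-E_c|).\tag{21}$$

Hence $\nu\ge1$.

Suppose that $E_c$ is interior to $I$ and that $\partial\Lambda/\partial\operatorname{Re}E\ne0$ there. This excludes only countably many $\epsilon$, because a real analytic function of one variable has countably many critical values. Near $E_c$ we have $G(w)=|\operatorname{Im}k(E)|\asymp|\operatorname{Im}E|$. By the implicit function theorem, each equation $\Lambda-\epsilon=\pm\operatorname{Im}k$ defines an analytic curve through $E_c$ transverse to the real axis. Half of each curve belongs to $\Sigma_{\rm loc}$.

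The line thus ends in a triple junction with two complex arcs, and $\nu=1$ exactly along both arcs.

### E. Potential of type II

If the potential (3) is placed on sublattice B, then for $E\ne0,\pm m$ the amplitudes $u_j=\psi_2(2j)$ satisfy [6]

$$u_{j+1}+u_{j-1}+2\lambda\cos(x_j)\,u_j=\frac{m^2+2t^2-E^2}{t^2}\,u_j,\qquad
\lambda=\frac{g(m^2-E^2)}{2Et^2}.\tag{22}$$

Neither the transfer matrix nor its dual has poles, and Eq. (9) becomes $D=\Delta_q-2\lambda^q\cos qx$. Let $\Lambda$ now denote the exponent per step at $\epsilon=0$. The argument of Appendix B gives

$$2\gamma=\max\{\Lambda,\epsilon+\ln|\lambda|\},\qquad\hat\Lambda=\Lambda-\ln|\lambda|.$$

The spectrum inside the rings is the set where $\Lambda=0$ and $h=-\ln|\lambda|-\epsilon>0$.

On this set Results 2 and 4 hold with the same proofs. In Appendix D one replaces $Y$ by $1$, $G(w)$ by $0$ and $\Lambda$ by $\hat\Lambda$. In Appendix F one takes $D_*=\Delta_q$ and $r=e^{-qh}$. So all these energies are extended if $b=0$. If $b>0$, every spectral point in the region

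$$\frac{2t^2}{V_0}e^{-\epsilon-b}<\Big|E-\frac{m^2}E\Big|<\frac{2t^2}{V_0}e^{-\epsilon}\tag{23}$$

is critical.

## V. Summary

We have determined the spectrum of the non-Hermitian flat band lattice and the nature of its states with zero Lyapunov exponent. For $b=0$, all states on the mobility lines and inside the mobility rings are extended. For every $b>0$, critical regions occur next to the mobility edges, with fractal dimension $(1+h/b)/2$ at nonresonant energies. The lines end at $\Lambda=\epsilon$, and an end strictly inside the ellipse is generically a triple junction with $\nu=1$.

We have not classified the states exactly at the mobility edges. For $b>0$, our results also leave open the part of $\Sigma_{\rm loc}$ with $2\gamma\le b$, the range $b\le h\le4b$ inside the rings at general sizes $N$, and criticality at points of $I$ where $\Lambda=G(z)$.

## Appendix

### A. Known results used in the proofs

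We use five facts about $2\times2$ matrix products over an irrational rotation. The letters $c,C$ denote positive constants.

**(F1)** For analytic matrices, possibly singular, the top exponent is jointly continuous in the matrix and the frequency at every irrational frequency [23].

**(F2)** Suppose the two exponents on the line $\operatorname{Im}x=y$ differ. Then the product has a dominated splitting there if and only if the top exponent is affine in $y$ nearby. The invariant directions depend holomorphically on $x$ and on holomorphic parameters. For determinant one, domination means uniform hyperbolicity [4,23].

**(F3)** A Schrödinger operator with a continuous complex quasiperiodic potential is invertible if and only if its transfer matrix is uniformly hyperbolic [14]. Otherwise some phase has a nonzero bounded solution [24]. By translating and passing to a limit, we may assume that its modulus is largest at $j=0$.

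**(F4)** If a continuous matrix or scalar function has top exponent $L$, its products of length $l\le n$ are bounded by $e^{lL+o(n)}$, uniformly in the phase [26]. A bound at one fixed length is an open condition. So the estimate is also uniform over compact sets of parameters on which $L$ is continuous.

**(F5)** For continuous $\hat T$ and $|\mu|=e^{-\epsilon}$, the operator $U(p)\mapsto\mu U(p+\omega)-\hat T(p)U(p)$ on $L^2$ is invertible if and only if $-\epsilon$ is outside the dichotomy spectrum of $\hat T$ [24]. That spectrum is $\{\pm\hat\Lambda\}$ if $\hat T$ is uniformly hyperbolic, and $[-\hat\Lambda,\hat\Lambda]$ otherwise [25].

### B. Derivation of Eqs. (9)–(12)

*Chambers formula.* At a rational frequency with denominator $q$, restrict $K$ to Bloch momentum $p$. The resulting $q\times q$ determinant is

$$\det K=(z_q-2\cos qx)\,[D(x)-2\cos qp].$$

It is a trigonometric polynomial in $x$ of degree $q$ and period $2\pi/q$. Also $D\to w_q$ as $\operatorname{Im}x\to\pm\infty$. Hence

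$$\det K=(z_q-2\cos qx)(w_q-2\cos qp)+\kappa_q,$$

which is Eq. (9). The discrete Fourier transform exchanges $(x,z)$ and $(p,w)$, and $\det(YX+\kappa)=\det(XY+\kappa)$. So the dual trace has the same form with the same $\kappa_q$.

*Exponents.* The matrices $S=XT$ and $\hat S=Y\hat T$ are entire. At the rational frequency,

$$|\operatorname{tr}S^{(q)}|=|\Delta_q-2w_q\cos qx|,\qquad|\det S^{(q)}|^{1/2}=|z_q-2\cos qx| .$$

The spectral radius of $S^{(q)}$ is comparable to the larger of these two numbers. For each trinomial, both the mean of the logarithm and the logarithm of the maximum equal the logarithm of its largest term, up to $O(1)$. The exponent of $S$ on $\operatorname{Im}x=y$ is therefore

$$q^{-1}\ln\max\{|\Delta_q|,\ |z_q|,\ e^{q|y|}\max(1,|w_q|)\}+O(1/q).$$

Now $\max(1,|w_q|)\asymp e^{qG(w)}$, and likewise for $z$. By (F1), the limit (10) exists and is continuous, and at the irrational frequency

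$$L_S(y)=\max\{\Lambda,|y|+G(w)\},\qquad L_{\hat S}(y)=\max\{\Lambda,|y|+G(z)\}.\tag{A1}$$

By Jensen's formula, the mean of $\ln|X|$ on $\operatorname{Im}x=y$ is $\max\{|y|,G(z)\}$. Subtracting it gives Eq. (11). In the same way $\hat\Lambda=\Lambda-G(w)$.

Where $\Lambda>\max\{G(z),G(w)\}$, (F2) shows that $S$ and $\hat S$ are dominated on the real axis. There $\Lambda$ is the mean log-modulus of a nonzero multiplier holomorphic in $E$, so it is harmonic.

*Spectrum.* Off the ellipse, $X$ is invertible and $KX^{-1}$ is a Schrödinger operator with bounded potential. By (F2) and (F3), $E$ is in the spectrum exactly when $\gamma=0$ or $L_S$ has a corner at $y=\epsilon$. The corner condition defines $\Sigma_{\rm loc}$. Without a corner, Eq. (11) and $\Lambda\ge G(z)$ show that $\gamma=0$ exactly on $\Sigma_{\rm line}\cup\Sigma_{\rm ring}$.

On the ellipse with $G(w)>0$, the operator $Y$ is invertible. Write $f(p)=\sum_jf_je^{ijp}$ and $\mu=e^{i\phi-\epsilon}$. Then

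$$(Y^{-1}Kf)(p)=\mu f(p+\omega)+\mu^{-1}f(p-\omega)-[2z-\kappa/Y(p)]f(p),\tag{A2}$$

which is the scalar form of the operator in (F5). It is invertible if $\hat\Lambda<\epsilon$ and is not invertible if $\hat\Lambda=\epsilon$. If $\hat\Lambda>\epsilon=G(z)$, then $\hat T$ is uniformly hyperbolic by Eq. (A1) and (F2), so the operator is again invertible. This proves Eq. (12).

*Localized states.* On $\Sigma_{\rm loc}$ we have $2\gamma=\min\{G(w),\Lambda-G(z)\}$. In the strip $|\operatorname{Im}p|<2\gamma$, the matrix $\hat T$ is holomorphic with constant exponent $\epsilon$, so it is uniformly hyperbolic.

Holomorphic line bundles on an annulus are trivial. The stable direction therefore has a nonvanishing periodic holomorphic section $U$, with $\hat T(p)U(p)=\sigma(p)U(p+\omega)$. The mean of $\ln|\sigma|$ is $-\epsilon$ at every height, so $\sigma$ has winding number zero. By Fourier series we can solve

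$$\ln\sigma(p)=i\phi_0-\epsilon+\eta(p+\omega)-\eta(p)$$

with $\phi_0$ real and $\eta$ holomorphic for $|\operatorname{Im}p|<2\gamma-b$. The first component of $e^\eta U$ is then annihilated by the operator (A2) at $\phi=\phi_0$. Its Fourier coefficients form an exponentially decaying eigenstate. Translating it gives the dense set of phases $\phi_0+\omega\mathbb Z$.

### C. A product estimate

Let $b<\infty$, let $p$ be real, and put $\zeta_l=e^{i(p+l\omega)}$ for $0\le l<J$. Let $0<\rho\le1$, and suppose $\zeta\in\mathbb C$ has distance at least $\rho$ from every $\zeta_l$. Then, uniformly in $p$ and $\zeta$,

$$\prod_{l<J}|\zeta-\zeta_l|\ge\frac\rho2\,\max(1,|\zeta|)^J\,e^{-bJ-o(J)}.\tag{A3}$$

To prove this, put $\Pi_n=\prod_{l=1}^n(1-e^{il\omega})$. As in Hardy and Littlewood [27], we use the power series identity

$$\sum_{n\ge0}\frac{s^n}{\Pi_n}=\exp\sum_{n\ge1}\frac{s^n}{n(1-e^{in\omega})}.$$

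The right side converges for $|s|<e^{-b}$, so $|\Pi_n|\ge e^{-bn-o(n)}$.

Now apply Lagrange interpolation at the nodes $\zeta_l$ to the polynomials $1$ and $\zeta^{J-1}$. The Lagrange denominators have modulus $|\Pi_l\Pi_{J-1-l}|$. Hence

$$\max(1,|\zeta|)^{J-1}\le Je^{bJ+o(J)}\,\frac{\prod_l|\zeta-\zeta_l|}{\min_l|\zeta-\zeta_l|}.$$

Since $\min_l|\zeta-\zeta_l|\ge\frac\rho2\max(1,|\zeta|)$, Eq. (A3) follows.

### D. Derivation of Eq. (14)

It suffices to treat large $N$. We construct a sequence $f$ supported in $|j|<N$ such that

$$(K^{\mathsf T}f)_j=\delta_{j0}-e_j,\qquad\|e\|_2^2\le C(\ln N)^{12}/N,\tag{A4}$$

where $K^{\mathsf T}=XY+\kappa$. Since $\sum_jf_j(Ku)_j=0$, this gives $u_0=\sum_{|j|\le N}e_ju_j$. The Cauchy-Schwarz inequality then gives Eq. (14).

The construction uses dual Green's functions, in the spirit of Refs. [20,21]. All estimates are uniform in $E\in\mathcal K$ and $\phi$.

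*Step 1: good momenta.* Put

$$n=\lfloor\ln^2N\rfloor,\qquad s=2\pi/\lceil N/n^3\rceil,\qquad\rho=ns .$$

Note that $\ln(1/\rho)=O(\sqrt n)$.

For any $2\times2$ matrix $Q$, the average of $\ln|\det(\alpha',Q\alpha)|$ over unit vectors $\alpha,\alpha'$ is at least $\ln\|Q\|-C$. By subadditivity, the mean over real $p$ of $\ln\|\hat S^{(n)}(p)\|$ is at least $n\Lambda$. We can therefore fix $\alpha,\alpha'$ so that

$$P(p)=\det\big(\alpha',\hat S^{(n)}(p)\alpha\big)\quad\text{satisfies}\quad\frac1{2\pi}\int_0^{2\pi}\ln|P|\,dp\ge n\Lambda-C .$$

The trigonometric polynomial $P$ has at most $2n$ zeros in the variable $e^{ip}$.

Call a real $p$ *good* if $e^{ip}$ has distance at least $\rho$ from all zeros of the functions $Y(\cdot+l\omega)$ and $P(\cdot+l\omega)$, for $|l|\le n$. The remaining momenta lie in $O(n^2)$ intervals of length $O(\rho)$.

On the complex disc of radius $2s$ about a good point, each linear factor of these functions changes by a factor $1+O(1/n)$. So the lower bounds below extend from a good point to its disc.

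*Step 2: a local inverse.* Write $Y_l=Y(p+l\omega)$. On the orbit $p+l\omega$, the operator $K^{\mathsf T}$ acts as

$$f_l\mapsto\mu Y_{l+1}f_{l+1}+\mu^{-1}Y_{l-1}f_{l-1}+(\kappa-2zY_l)f_l .$$

For $f_l=\mu^{-l}y_l/Y_l$ the right side equals

$$\mu^{-l}\big[y_{l+1}+y_{l-1}-(2z-\kappa/Y_l)y_l\big].$$

We solve this equation with a unit source at $l=0$, in two cases.

Suppose first that $h=\epsilon-\hat\Lambda>2b$. Set $y_l=0$ for $l\ge0$ and $y_{-1}=1$, and continue to the left with the homogeneous equation. Use (F4) for $\hat S$ and Eq. (A3) for the two zeros of $Y$. For $0<l\le n$ this gives

$$|y_{-l}|\le e^{l(\hat\Lambda+2b)+o(n)},\qquad|f_{-l}|\le e^{-l(h-2b)+o(n)}.$$

We truncate at $l=-n$.

Suppose next that $h=\hat\Lambda-\epsilon>4b$. Let $J=\lfloor n^{3/4}\rfloor$. Average $\ln|P(p-a\omega)|$ over the $J$ integers $a$ starting at $\lfloor n/2\rfloor$, and apply Eq. (A3) to each zero of $P$. Since $\ln(1/\rho)=o(J)$, some $a=n/2+o(n)$ satisfies

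$$|P(p-a\omega)|\ge e^{n(\Lambda-2b)-o(n)}.$$

Let $y^-$ and $y^+$ be the homogeneous solutions with

$$(y^-_{-a},y^-_{-a-1})=\alpha,\qquad(y^+_{n-a},y^+_{n-a-1})=\alpha'.$$

Their Wronskian is $\mathcal W=\pm P(p-a\omega)/\prod_{-a\le l<n-a}Y_l$. With the appropriate sign,

$$y_l=y^-_{\min(l,0)}\,y^+_{\max(l,0)}/\mathcal W$$

has a unit source at $0$. Bound $y^\pm$ by (F4), using $\|\hat T^{(l)}\|=\|(\hat T^{(l)})^{-1}\|$ for the backward propagation. The factors $Y$ cancel, except for the $|l|$ factors between $0$ and $l$, which appear in the numerator. By (F4) their product is at most $e^{|l|G(w)+o(n)}$. Hence

$$|y_l|\le\frac{e^{(n-|l|)\Lambda+|l|G(w)+o(n)}}{|P(p-a\omega)|},\qquad|f_l|\le e^{-|l|h+2bn+o(n)}.$$

We truncate to $-a\le l<n-a$. Near both ends, $|f_l|\le e^{-n(h-4b)/2+o(n)}$.

In either case we obtain at most $n$ functions $f_l(p)$. They are holomorphic and bounded by $e^{Cn}$ on the disc about the good point, and they solve the orbit equation with source $\delta_{l0}+O(e^{-cn})$.

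*Step 3: patching.* Choose $\chi\ge0$ supported in $[-1,1]$, with $\sum_{\iota\in\mathbb Z}\chi(x-\iota)=1$ and $|\chi^{(k)}|\le C^{k+1}(k!)^2$. Let $\chi_\iota(p)=\chi(p/s-\iota)$ on the circle. Keep only those $\iota$ for which $\iota s$ is good, and let $f^\iota_l$ be the corresponding functions from Step 2. Define

$$\mathcal F(p)=\sum_\iota\sum_l(\chi_\iota f_l^\iota)(p-l\omega).$$

By Step 2,

$$K^{\mathsf T}\mathcal F=\sum_\iota\chi_\iota+O(ne^{-cn}).$$

The sum on the right lies in $[0,1]$ and equals $1$ outside a set of measure $O(n^2\rho)=O(n^6/N)$.

By Cauchy's estimate, the $k$th derivative of $\chi_\iota f^\iota_l$ is at most $e^{Cn}(C/s)^k(k!)^2$. Optimizing over $k$ shows that the $j$th Fourier coefficient of $\mathcal F$ is at most $e^{Cn-c\sqrt{s|j|}}$. Because $sN\asymp n^3$, discarding all coefficients with $|j|\ge N$ changes $\mathcal F$ by $O(e^{-n})$ in $L^2$.

The remaining coefficients form the sequence $f$. Parseval's identity gives $\|e\|_2^2=O(n^6/N)$, which is Eq. (A4).

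### E. Convergence of Eq. (15)

For the ansatz (15) we have $\tilde u_j=e^{ikj}\Phi(x_j)$, where $\Phi$ has coefficients $\Phi_n=F_{n+1}+F_{n-1}-2zF_n$ and $F_n=0$ for $n\le0$. Equation (5) becomes

$$Y(k+n\omega)\Phi_n+\kappa F_n=0.$$

This is trivial for $n<0$, holds at $n=0$ because $Y(k)=0$, and is the recursion (15) for $n\ge1$. With $\mathbf e=(1,0)^{\mathsf T}$,

$$\|(F_{n+1},F_n)\|=\frac{\|\hat S^{(n)}(k+\omega)\,\mathbf e\|}{\prod_{l=1}^n|Y(k+l\omega)|}.$$

The denominator is the product in Eq. (16). By (F4), $\limsup n^{-1}\ln|F_n|\le\Lambda+b(k)$. Since $|e^{inx_j}|=e^{-n\epsilon}$, the series converges for $h>b(k)$.

For the converse, note that $\hat S(k)=\operatorname{diag}(-\kappa,0)$. The numerator therefore equals $\|\hat S^{(n+1)}(k)\|/|\kappa|$. If $\Lambda>G(z)$, then $\hat S$ is dominated. Its multiplier on the dominating direction is continuous and nonzero, so unique ergodicity gives $n^{-1}\ln\|\hat S^{(n)}(p)\|\to\Lambda$ at every real $p$. Hence $\limsup n^{-1}\ln|F_n|=\Lambda+b(k)$, and the series diverges for $h<b(k)$.

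For almost every $k$, the average of $\ln|2\sin(k+l\omega/2)|$ tends to zero by the ergodic theorem. Then $b(k)=\limsup(-n^{-1}\ln|\Pi_n|)$. This is at most $b$ by Appendix C. It is at least $b$ because $|\Pi_n|\le e^{o(n)}|1-e^{in\omega}|$ by (F4).

Suppose the series for $k$ and $-k$ both converge. The Wronskian of the two solutions $\tilde u$ is holomorphic in $x$ and invariant under $x\to x+\omega$, so it is constant. Letting $\operatorname{Im}x\to\infty$ gives its value $2i\sin k\ne0$. All transfer matrices and their inverses are then bounded, and $W_N\asymp N$.

### F. Derivation of Eqs. (18) and (19)

*Step 1: an equation on the scale $q$.* We compare with the periodic approximant, as in Gordon's argument [22,17]. Since $E$ is off the ellipse, $|u_j|\asymp|\tilde u_j|$. Put $v_j=(\tilde u_j,\tilde u_{j-1})^{\mathsf T}$ and $M=T^{(q)}$.

By Eq. (A1), $T$ is holomorphic with zero exponent in a strip around $\operatorname{Im}x=\epsilon$. For $E\in\Sigma_{\rm ring}$ this strip also contains the real axis. By (F4), all products of length at most $q$ are bounded there by $e^{o(q)}$.

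Cauchy's estimate gives $\|M(x-q\omega)-M(x)\|\le\delta e^{o(q)}$. Passing to the rational frequency changes each factor of $M$ by $O(\delta)$, so $\operatorname{tr}M=D+O(\delta e^{o(q)})$. Using $M+M^{-1}=\operatorname{tr}M$, we obtain

$$v_{j+q}+v_{j-q}=D(x_j)v_j+O(\delta e^{o(q)})\|v_j\|.\tag{A5}$$

Define the current $\mathcal J_j=\operatorname{Im}(v_j^\dagger v_{j+q})$. Multiplying Eq. (A5) by $v_j^\dagger$ and taking imaginary parts gives the balance equation

$$\mathcal J_j-\mathcal J_{j-q}=\big[\operatorname{Im}D(x_j)+O(\delta e^{o(q)})\big]\|v_j\|^2.\tag{A6}$$

*Step 2: the form of $D$.* We claim that on $\operatorname{Im}x=\epsilon$,

$$D=D_*+re^{\pm i\vartheta}\big[1+O(e^{-cq})\big],\qquad r=e^{-qh+o(q)},\tag{A7}$$

where $\vartheta=q\operatorname{Re}x+\text{const}$. The error bound also holds for the derivative in $\vartheta$.

On the line, $\Lambda>G(z)$ and $|w_q|\le2$. So Eq. (10) gives $|\kappa_q|=|\Delta_q-z_qw_q|=e^{q\Lambda+o(q)}$. The term $e^{-iqx}$ dominates the denominator of Eq. (9). Expanding gives Eq. (A7) with $r=|\kappa_q|e^{-q\epsilon}$. Here $D_*=w_q$ is real.

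Inside the ring, $|\Delta_q|\le e^{qG(z)+o(q)}$ and $G(w)>0$. So $|\kappa_q|=e^{q[G(z)+G(w)]}(1+o(1))$. Now $z_q$ dominates the denominator, and expanding gives Eq. (A7) with $r=|\kappa_q|e^{q\epsilon}/|z_q|^2$.

In the ring case we also need

$$|\operatorname{Im}D_*|\le Cre^{-q\epsilon}+\delta e^{o(q)}.\tag{A8}$$

On the real axis the exponent vanishes, so by (F3) some real phase has a nonzero bounded solution. There $D=D_*+O(re^{-q\epsilon})$. If Eq. (A8) failed, the bracket in Eq. (A6) would have a fixed sign and be bounded away from zero. Since $\mathcal J$ is bounded, the solution would be square summable, and $\mathcal J_j\to0$ as $j\to\pm\infty$. Summing Eq. (A6) would then give $v=0$, a contradiction.

*Step 3: upper bound.* For $h\ge b$, Eq. (18) is trivial. Let $h<b$ and put $\tau=\sqrt{r\delta}$. Then $\tau/r$ and $\delta/\tau$ are exponentially small in $q$, and $\operatorname{Im}D_*=o(r)$. By Eq. (A7), the set where $|\operatorname{Im}D|<\tau$ consists of two arcs in $\vartheta$, each of length $O(\tau/r)$.

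Normalize $\max_{|j|\le N}|u_j|=1$. Then $\|v_j\|\le e^{o(q)}$ for $|j|\le N+q$. Fix a residue class of $j$ modulo $q$. Each step $j\to j+q$ moves $\vartheta$ by $\pm q\delta$, so the whole window moves it by at most $2$.

The two arcs contain $O(1+\tau/(rq\delta))=O(1/\tau)$ sites of the class. The other sites form at most three stretches, on each of which $\operatorname{Im}D$ has a fixed sign and modulus at least $\tau$. Summing Eq. (A6) over such a stretch gives $\sum\|v_j\|^2\le e^{o(q)}/\tau$. Adding the $q$ classes, we find

$$\sum_{|j|\le N}|u_j|^2\le\frac{e^{o(q)}}{\sqrt{r\delta}}=N^{\Gamma+o(1)}.$$

This is Eq. (18). Applied to the bounded solution of (F3), it gives the upper bound in Eq. (19).

*Step 4: lower bound.* Take any phase and any solution with $\|v_0\|=1$, and write $\mathbf v_l=v_{lq}$. Let $D(x_0)=\zeta+\zeta^{-1}$ with $|\zeta|\ge1$. By Eqs. (A5) and (A7), for an integer $R$ and $|l|\le R$,

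$$\mathbf v_{l+1}+\mathbf v_{l-1}-(\zeta+\zeta^{-1})\mathbf v_l=\mathbf d_l,\qquad
\|\mathbf d_l\|\le\sigma\|\mathbf v_l\|,$$

where $\sigma=e^{o(q)}\delta(1+rR)$. Let $U_l=(\zeta^l-\zeta^{-l})/(\zeta-\zeta^{-1})$. For $0\le l\le R$,

$$|U_l|\le U|\zeta|^l,\qquad U=\min\{R,\ 2|D(x_0)^2-4|^{-1/2}\}.$$

Variation of constants gives

$$\mathbf v_l+\mathbf v_{-l}=(\zeta^l+\zeta^{-l})\mathbf v_0+\sum_{|l'|<l}U_{l-|l'|}\,\mathbf d_{l'} .$$

We claim that

$$U\sigma R\le\tfrac18\quad\Longrightarrow\quad\sum_{|l|\le R}\|\mathbf v_l\|^2\ge cR.\tag{A9}$$

If the sum exceeds $R$, there is nothing to prove. Otherwise $\sum_{|l|<R}\|\mathbf v_l\|\le2R$, and for $1\le l\le R$

$$\|\mathbf v_l+\mathbf v_{-l}\|\ge|\zeta|^l\big(|1+\zeta^{-2l}|-\tfrac14\big).$$

If $|a|\le1$ and $|1+a|<\frac12$, then $|1-a^2|<1$, so $|1+a^2|>1$. Apply this with $a=\zeta^{-2l}$. For each $l\le R/2$, the left side above is then at least $1/4$ at $l$ or at $2l$. This proves Eq. (A9).

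Fix a small $\eta>0$. For every energy, the hypothesis of Eq. (A9) holds at large $q$ with

$$R=\lfloor\delta^{-1/3}e^{-\eta q}\rfloor.$$

For nonresonant energies $U\le e^{o(q)}$, so it holds with

$$R=\big\lfloor\min\{\delta^{-1},(r\delta)^{-1/2}\}\,e^{-\eta q}\big\rfloor.$$

In both cases $Rq<N$, so $W_N\ge cR$. Letting $\eta\to0$ completes the proof of Eq. (19).

Finally, consider the bounded solution of (F3) at a nonresonant energy. Equation (A9) and the Cauchy-Schwarz inequality give $\sum_{|j|\le N}|u_j|^4\ge cR$. So $\sum|u_j|^4$ and $\sum|u_j|^2$ both equal $N^{\Gamma+o(1)}$, and the participation ratio is $N^{\Gamma+o(1)}$.
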